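\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\RG}{\mathscr G(n,r)}
\newcommand{\SR}{\mathcal S_n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Graph distance and Euclidean distance: a short proof]{A short proof of the relation between graph distance and Euclidean distance in random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 05C80}

\begin{abstract}
D\'iaz, Mitsche, Perarnau and P\'erez-Gim\'enez bounded the graph distance between two vertices of a random geometric graph, from above and from below, in terms of their Euclidean distance. We give a short proof of their theorem, with its original constants. Both halves are first moment computations: for the lower bound we count short paths, and for the upper bound we count chains of empty lenses. The proof also strengthens the lower bound, so that for distant vertices the relative errors in both bounds have order $r^{-4/3}$, up to rounding.
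\end{abstract}

\maketitle

{\small\textbf{Keywords:} Random geometric graphs, Graph distance, First moment method, Diameter.}

\section{Introduction}

Let $\SR=[-\sqrt n/2,\sqrt n/2]^2$ and $r=r(n)>0$. The vertices of the random geometric graph $G\in\RG$ are $n$ independent uniform points of $\SR$, and two of them are adjacent when their Euclidean distance $d_E$ is at most $r$. The model goes back to Gilbert~\cite{Gilbert}, and its theory is developed in Penrose's book~\cite{Penrose}. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$. Logarithms are natural, and $r_c=\sqrt{\log n/\pi}$ is the threshold for connectivity.

The \emph{graph distance} $d_G(u,v)$ is the least number of edges in a $u$--$v$ path, or $\infty$ if there is no such path. The triangle inequality gives $d_G(u,v)\ge d_E(u,v)/r$, and we are concerned with how far this is from an equality.

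\medskip
\emph{Related work.}
Bounds of the form $d_G(u,v)=O(d_E(u,v)/r)$ were proved, under various conditions on $r$ and $d_E(u,v)$, by Ellis, Martin and Yan~\cite{Ellis}, by Bradonji\'c et al.~\cite{Bradonjic}, and by Friedrich, Sauerwald and Stauffer~\cite{Friedrich}. D\'iaz, Mitsche, Perarnau and P\'erez-Gim\'enez then obtained the following much finer estimates.\footnote{We use the constants of the 2014 arXiv version of~\cite{DMPP}. The upper bound is also quoted with larger constants, as in~\cite[Lemma~2.4]{DMM}, and that form follows from this one.}

\begin{theorem}[{\cite[Theorem 1.1]{DMPP}}]\label{thm:old}
Let $G\in\RG$ with $r\ge r_c$. A.a.s., the following hold for all vertices $u,v$, where $t=d_E(u,v)$.
\begin{enumerate}
\item[(i)] If $t\ge20r\log n$, then $\displaystyle d_G(u,v)\ge\frac tr\left(1+\frac1{2(rt)^{2/3}}\right)$.
\item[(ii)] If $r\ge70\sqrt{\log n}$, then $\displaystyle d_G(u,v)\le\left\lceil\frac tr\left(1+\gamma r^{-4/3}\right)\right\rceil$, where
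\[
\gamma=\max\left\{31\left(\frac{2r\log n}{r+t}\right)^{2/3},\ \frac{70\log^2n}{r^{8/3}},\ 300^{2/3}\right\}.
\]
\end{enumerate}
\end{theorem}

For each statement, their proof passes to a Poisson process, explores a thin strip greedily, couples the losses of the steps with exponential variables, and applies a concentration inequality. For (ii), the ends of the path are then modified and the strip is fitted into the square.

Later, Dani, D\'iaz, Hayes and Moore~\cite[Section~3.2]{DDHM} analysed greedy routing towards $v$. They look for each new vertex in a growing lens, cut from the neighbourhood of the current vertex by a disc centred at $v$. This gives $d_G(u,v)\le\lceil(t+\kappa)/r\rceil$ with $\kappa=O(tr^{-4/3}+r^{-1/3}\log n)$, when $r/\sqrt{\log n}$ exceeds a large constant. Their bound has no counterpart of the middle term of $\gamma$. It does not contain (ii), however, which for $t=\Theta(r)$ requires $\kappa=O(r^{-1/3}\log^{2/3}n)$.

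We give a short, self-contained proof of Theorem~\ref{thm:old}, in the following stronger form.

\begin{theorem}\label{thm:main}
Let $G\in\RG$ with $r>0$. A.a.s., the following hold for all vertices $u,v$, where $t=d_E(u,v)$.
\begin{enumerate}
\item[(i)] If $t\ge7r\log n$, then $\displaystyle d_G(u,v)>\frac tr\left(1+\frac18r^{-4/3}\right)$.
\item[(ii)] If $r\ge70\sqrt{\log n}$, then $\displaystyle d_G(u,v)\le\left\lceil\frac tr\left(1+\gamma_0r^{-4/3}\right)\right\rceil$, where
\[
\gamma_0=\gamma_0(t)=\max\left\{31\left(\frac{2r\log n}{r+t}\right)^{2/3},\ 300^{2/3}\right\}.
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:old} follows at once, since $2(rt)^{2/3}\ge8r^{4/3}$ for $t\ge8r$, and $\gamma_0\le\gamma$.

For (i), a single integral bounds the expected number of short paths. For (ii), we cover the segment $uv$ greedily by discs of radius $r/2$ centred at vertices. If too many discs are needed, then one of an explicit family of sets contains no vertex, and a union bound rules this out. The state of the greedy procedure is a point of the segment, not a vertex, so the family is fixed in advance and indexed by sequences of integers. As a result we need no Poissonization, strip, coupling or concentration inequality, and the boundary of $\SR$ is dealt with in three sentences.

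Several ingredients are borrowed. Counting paths is a classical way to bound passage times from below~\cite{Kesten}, and the expected number of $k$-edge paths in geometric graphs is studied in~\cite{KG,KGK}. Advancing greedily along $uv$ and adding up the losses is the strategy of~\cite{DMPP}, as is looking for room on one side of the segment. Enlarging a lens in discrete steps, using that a lens of width $a$ has area of order $\sqrt{ra^3}$, is taken from~\cite{DDHM}. The discs of radius $r/2$ are the usual intersection model of a geometric graph~\cite{CCJ}.

\begin{remark}
(1) If $t\ge7r\log n$, then $\gamma_0=300^{2/3}<45$. In this range, and for $r\ge70\sqrt{\log n}$, the two bounds of Theorem~\ref{thm:main} differ only by the rounding and by the constant in front of $r^{-4/3}$.
(2) It is asked in~\cite{DMPP} whether the condition $t\ge20r\log n$ in Theorem~\ref{thm:old}(i) can be weakened. Remark~\ref{rem:range} shows that $t\ge4r\log n/\log\log n$ is enough.
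\end{remark}

As in~\cite{DMPP}, a bound on the diameter follows, because $t\le\sqrt{2n}$ and $t\gamma_0(t)$ increases with $t$.

\begin{corollary}
If $r\ge70\sqrt{\log n}$, then $G\in\RG$ a.a.s.\ satisfies
\[
\diam(G)\le\left\lceil\frac{\sqrt{2n}}r\left(1+\gamma_0\big(\sqrt{2n}\big)\,r^{-4/3}\right)\right\rceil .
\]
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}

We assume throughout that $n$ is large. In Lemma~\ref{lem:paths} and Proposition~\ref{prop:upper} we fix two distinct vertices $u,v$, condition on their positions, and put $t=d_E(u,v)>0$. The other $n-2$ vertices remain independent and uniform in $\SR$.

\subsection{Proof of statement (i)}

Let $N_k$ be the number of $u$--$v$ paths with $k$ edges.

\begin{lemma}\label{lem:paths}
For all $k\ge1$ and $\lambda>0$,
\[
\E N_k\le e^{\lambda(kr-t)}\left(\frac{2\pi r}{\lambda^3}\right)^{(k-1)/2}.
\]
\end{lemma}

\begin{proof}
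Choose coordinates with $u=(0,0)$ and $v=(t,0)$, and write the first $k-1$ steps of a path as vectors $(r-a_i,y_i)$. All $k$ steps have length at most $r$, so
\begin{equation}\label{eq:region}
a_i\ge0,\qquad |y_i|\le\sqrt{2ra_i},\qquad \sum_{i=1}^{k-1}a_i\le kr-t .
\end{equation}
There are at most $n^{k-1}$ choices for the labels of the inner vertices. For each choice, their positions have joint density at most $n^{-(k-1)}$, and the map from these positions to $(a_i,y_i)_{i<k}$ preserves volume. Hence $\E N_k$ is at most the volume of the region~\eqref{eq:region}. Since $e^{\lambda(kr-t-\sum a_i)}\ge1$ on that region,
\[
\E N_k\le e^{\lambda(kr-t)}\left(\int_0^\infty2\sqrt{2ra}\;e^{-\lambda a}\,da\right)^{k-1},
\]
and the integral equals $\sqrt{2\pi r/\lambda^3}$.
\end{proof}

Let $t\ge7r\log n$. If (i) fails for $u,v$, then $N_k\ge1$ for some $k<n$ with $\frac tr\le k\le\frac tr\big(1+\frac18r^{-4/3}\big)$. Take $\lambda=4r^{1/3}$. For each such $k$ we have $\lambda(kr-t)\le t/(2r)$, while $2\pi r/\lambda^3=\pi/32<e^{-2}$. Therefore
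\[
\E N_k\le e^{t/(2r)-(k-1)}\le e^{1-t/(2r)}\le e\,n^{-7/2}.
\]
A union bound over fewer than $n^3$ triples $(u,v,k)$ proves statement (i). \qed

\begin{remark}\label{rem:range}
Suppose only that $m=t/r\ge4\log n/\log\log n$, and take $\lambda=r^{1/3}m^{2/3}$. For $m\le k\le m\big(1+\frac12(rt)^{-2/3}\big)$, Lemma~\ref{lem:paths} gives $\E N_k\le e^{m/2}(\sqrt{2\pi}/m)^{m-1}\le n^{-4+o(1)}$. By the same union bound, the inequality in Theorem~\ref{thm:old}(i) holds a.a.s.\ for all such pairs.
\end{remark}

\subsection{Proof of statement (ii)}

For $p,q\in\mathbb R^2$, define the \emph{lens}
\[
L(p,q)=\{z\in\SR:\ d_E(z,p)<r/2\ \text{ and }\ d_E(z,q)<r/2\}.
\]

\begin{lemma}\label{lem:lens}
If $p,q\in\SR$ and $d_E(p,q)=r-a$ with $0\le a\le r/3$, then $L(p,q)$ has area at least $\frac14\sqrt{ra^3}$.
\end{lemma}

\begin{proof}
Write $p,q=c\pm(x,y)$, where by symmetry $|y|\le|x|\le\sqrt n/2$. Both points $c\pm(-y,x)$ have first coordinate between those of $p$ and $q$, and at least one of them has second coordinate in $[-\sqrt n/2,\sqrt n/2]$. Calling that point $w$, we see that the triangle $pqw$ lies in $\SR$.

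This triangle is isosceles, with base $r-a$ and height $(r-a)/2$. As $a\le\sqrt{ra}\le r-a$, it contains an isosceles triangle $T$ of height $\sqrt{ra}/2$ whose base has length $a$ and is centred at $c$ on $pq$. The corners of $T$ are within distance $r/2$ of both $p$ and $q$; for the apex, this is the inequality $(r-a)^2+ra\le r^2$. So $L(p,q)$ contains the interior of $T$, which has area $\frac14\sqrt{ra^3}$.
\end{proof}

Let $D$ be the event that every point of $\SR$ is at distance less than $r/6$ from some vertex.

\begin{proposition}\label{prop:upper}
Let $k\ge1$ be an integer, let $0<h\le r/3$, and put $A=\frac18\sqrt{rh^3}$. If $t\le k(r-2h)$, then
\[
\Pr\big(D\text{ and }d_G(u,v)>k\big)\le\big(4e^{-A}\big)^k .
\]
\end{proposition}

\begin{proof}
We may assume that $t>r$ and $4e^{-A}\le1$. Identify the line through $u$ and $v$ with $\mathbb R$, so that $u=0$ and $v=t$; the segment $[0,t]$ lies in $\SR$. A sequence $b=(b_1,\dots,b_{k-1})$ of non-negative integers, with sum $|b|$, defines points on this line by
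\[
p_0=r/2,\qquad p_i=p_{i-1}+r-(b_i+1)h\quad(1\le i<k).
\]
Call $b$ \emph{slow} if $b_ih\le r/3$ for all $i$ and $p_{k-1}<t-r/2$. Let $U_b$ be the union of the lenses $L_i=L(p_{i-1},p_i+h)$ for $1\le i<k$. None of these objects is random.

\smallskip
\emph{Step 1: if $D$ holds and $d_G(u,v)>k$, then $U_b$ contains no vertex for some slow $b$.}
We choose $b_1,b_2,\dots$ in turn, together with vertices $w_0=u,w_1,w_2,\dots$, so that
\begin{equation}\label{eq:inv}
d_G(u,w_i)\le i,\qquad d_E(w_i,p_i)\le r/2,\qquad 0<p_i<t-r/2 .
\end{equation}
This holds for $i=0$. Suppose that it holds for $i-1$, where $i<k$. Let $b_i\ge0$ be the least integer for which $L(p_{i-1},p_i)$ contains a vertex, and let $w_i$ be such a vertex.

The value $b_i=\lfloor r/(3h)\rfloor$ would give $0<p_i-p_{i-1}\le2r/3$. The lens would then contain any vertex at distance less than $r/6$ from the point $p_{i-1}+r/3\in[0,t]$, and $D$ provides one. So the least value exists, and it satisfies $b_ih\le r/3$ and $p_i>p_{i-1}$. The lens $L_i$ contains no vertex: this follows from minimality if $b_i\ge1$, and $L_i=\emptyset$ if $b_i=0$.

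The vertices $w_{i-1}$ and $w_i$ are both within $r/2$ of $p_{i-1}$, so they are equal or adjacent, and $d_G(u,w_i)\le i$. Also $p_i<p_{i-1}+r<t+r/2$. Thus $p_i\ge t-r/2$ would imply $d_E(w_i,v)\le r$, and hence $d_G(u,v)\le i+1\le k$, which is false. This proves~\eqref{eq:inv}, and the resulting sequence is slow.

\smallskip
\emph{Step 2: if $b$ is slow, then $|b|\ge k$ and $U_b$ has area at least $2A|b|$.}
The first claim follows from
\[
kr-(|b|+k-1)h=p_{k-1}+r/2<t\le kr-2kh .
\]
For the second, note that $p_i-p_{i-1}\ge2r/3-h>0$. So all the points $p_i$ and $p_i+h$ lie in $[0,t]$, and Lemma~\ref{lem:lens} with $a=b_ih$ shows that $L_i$ has area at least $2Ab_i^{3/2}\ge2Ab_i$. For $i<j$ we have $(p_j+h)-p_{i-1}\ge4r/3-h\ge r$, so $L_i$ and $L_j$ are disjoint.

\smallskip
\emph{Step 3: the union bound.}
By Step 2, for a slow $b$ the $n-2\ge n/2$ random vertices all miss $U_b$ with probability at most
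\[
\left(1-\frac{2A|b|}n\right)^{n-2}\le e^{-A|b|}\le\big(2e^{-A}\big)^k\,2^{-|b|}.
\]
The sum of $2^{-|b|}$ over all sequences $b$ is $2^{k-1}$, so the proposition follows from Step 1.
\end{proof}

It remains to insert the constants. Let $r\ge70\sqrt{\log n}$. We may assume that $r\le\sqrt{2n}$, since otherwise $G$ is complete. Divide $\SR$ into $\lceil9\sqrt n/r\rceil^2\le n$ equal squares. Their side is between $r/11$ and $r/9$, so their diameter is less than $r/6$. If $D$ fails, then one of them contains no vertex, which has probability at most $ne^{-r^2/121}=o(1)$.

Given the positions of $u$ and $v$, put
\[
\eps=\gamma_0r^{-4/3},\qquad k=\lceil(1+\eps)t/r\rceil,\qquad h=\eps r/3 .
\]
Then $\eps\le\max\{31(2/4900)^{2/3},(300/r^2)^{2/3}\}\le1/2$, and so $k(r-2h)\ge t(1+\eps)(1-2\eps/3)\ge t$. Hence Proposition~\ref{prop:upper} applies, with $A=\gamma_0^{3/2}/(8\sqrt{27})\ge\gamma_0^{3/2}/42$.

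The second term in the definition of $\gamma_0$ gives $\log4\le\gamma_0^{3/2}/210$. Since $k\ge\max\{1,t/r\}\ge(r+t)/(2r)$, the first term gives $k\gamma_0^{3/2}\ge31^{3/2}\log n\ge172\log n$. Therefore
\[
k(A-\log4)\ge\left(\frac1{42}-\frac1{210}\right)172\log n>3\log n,
\]
and $\Pr(D\text{ and }d_G(u,v)>k)\le n^{-3}$. Averaging over the positions and summing over the pairs, we find that statement (ii) fails with probability at most $\Pr(\overline D)+1/n=o(1)$. \qed

\section{Open problems}

Suppose that $r\ge70\sqrt{\log n}$, $t\ge7r\log n$ and $t/r^{7/3}\to\infty$, so that the rounding in Theorem~\ref{thm:main}(ii) is negligible. Then
\[
r^{4/3}\left(\frac{r\,d_G(u,v)}{t}-1\right)
\]
lies a.a.s.\ between $1/8$ and $45$. We have not optimized these numbers. Does this quantity converge in probability to a constant, and if so, to which one?

The number $70$ is used only to make $D$ likely and to ensure $\eps\le1/2$, and there is room to spare in both places. One may ask for the best upper bound valid for all pairs when $r$ is only slightly larger than $r_c$. There the event $D$ fails, and a short path may have to make detours around empty regions.

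\end{document}
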